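\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{times,microtype,amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\din}{d_{\text{in}}}
\newcommand{\dout}{d_{\text{out}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Single-Pass SCC Decomposition\\ for Streaming Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Ghosh and Kuchlous [ESA'24] that one deterministic pass and $O(n\log n)$ bits suffice to list, in topological order, the \emph{strongly connected components} (SCCs) of an $n$-node digraph in which every two nodes are adjacent. We prove the full theorem from one formula: the number of nodes that can reach $v$ is the least size of a set $S\ni v$ over which outdegree minus indegree sums to $|S|(n-|S|)$. The SCCs are the level sets of this number. The proof takes a few lines and uses no induction, comparison of degrees, cycle decomposition, or reconstruction of the graph. Exchanging two nodes then shows that the formula can be evaluated at all nodes in $O(n)$ total time. The same counting step also gives their theorem for digraphs that are close to tournaments.
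\end{abstract}

\section{Introduction}

A streaming algorithm sees the edges of a graph one at a time and must answer from a small summary of them. For general digraphs, even reachability needs $\Omega(n^2)$ bits in one pass. This led Chakrabarti, Ghosh, McGregor, and Vorotnikova \cite{CGMV20} to look at \emph{tournaments}, where each pair of nodes carries exactly one edge. Baweja, Jia, and Woodruff \cite{BJW22} found the SCCs of a tournament in $p+1$ passes and $\widetilde O(n^{1+1/p})$ space. Ghosh and Kuchlous \cite{GK24} then reduced this to one pass and $O(n\log n)$ bits, for every digraph with \emph{at least} one edge on each pair.

Their algorithm merely counts degrees during the stream, so the content of their theorem is that these counts reveal the SCCs. The existing explanations either locate the components in the sorted degree sequence or compare the input with another graph of the same degrees. In this note we do neither. We read off from the counts how many nodes can reach each node, and group the nodes by that number.

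\subsection{Our Contributions and Comparison to Prior Work}

\begin{table}[!hbt]
\centering\small
\begin{tabular}{l l l}
\toprule
{\bf Proof} & {\bf Inputs} & {\bf Steps}\\
\midrule
\cite{GK24} & no non-edge & structure of the SCC-graph, cut count, degree comparison, induction\\
\cite{HM66,Moo68} & tournaments & structure of the SCC-graph, cut count, degree comparison\\
\cite{GKMM26} & known underlying multigraph & cycle decomposition, invariance under reversal, reconstruction\\
Theorem~\ref{thm:main} & no non-edge & cut count, counting ancestors\\
\bottomrule
\end{tabular}
\caption{Ways of recovering the SCCs from degree information.}
\label{table:proofs}
\end{table}

Table~\ref{table:proofs} lists the steps of each argument. Numbered references to \cite{GK24} follow its arXiv version. We use no result of the cited papers without proving it.

\mypar{SCC decomposition} Theorem~\ref{thm:main} is the main theorem of \cite{GK24} (their Theorem~3.1), with any number of bidirected pairs allowed. The original proof describes the prefixes of the SCC-graph by the directions of their cut edges and by a degree sum, and shows separately that indegrees increase across such a cut. It then removes the components one by one, updating the degrees in an induction. We keep only the degree sum. It recognizes the sets that no edge enters, and the smallest such set containing $v$ consists of the nodes that can reach $v$.

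The simplest later treatment we know is by Ghosh, Kuchlous, Mehra, and Mukhopadhyay \cite{GKMM26}. They show that digraphs with the same underlying multigraph and the same indegrees differ by cycle reversals, which preserve reachability. They then build one such digraph and compute its SCCs. That method solves many other problems too. However, it must be told which pairs are bidirected, which can take $\binom n2$ bits, so as stated it does not cover all of Theorem~\ref{thm:main}. Our proof never needs to know those pairs and builds no second graph.

\mypar{Running time} The theorem makes no claim about time, and its shortest proof searches over all sets of nodes. No efficiency is lost by arguing this way: one more use of the cut count leaves only $n$ sets to check, and the post-processing then takes $O(n)$ time (Proposition~\ref{prop:fast}).

\mypar{Extension to almost-tournaments} For digraphs that are $k$-close to a tournament, \cite[Theorem~3.9]{GK24} obtains $\widetilde O(n+k)$ space through two further lemmas on source components of completions. We recover the non-edges as they do, and then reuse our argument directly (Theorem~\ref{thm:close}). Here our post-processing takes exponential time, like theirs, while that of \cite{GKMM26} is polynomial.

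\subsection{Other Related Work}

The cut count (Lemma~\ref{lem:cut}) is not new. For tournaments it is the easy half of Landau's theorem \cite{Lan53}. Versions of it are standard for orientations \cite{Hak65} and degree imbalances \cite{MWW01}, and for digraphs with no non-edge it amounts to Lemmas~3.3 and~3.4 of \cite{GK24}. Describing reachability by sets that no edge enters is also standard. Imbalances and the underlying graph are used together in recent work on cut queries as well \cite{FMS26}.

The prefix-sum rule that comes out of Proposition~\ref{prop:fast} is classical for tournaments \cite{HM66,Moo68}; see \cite[Lemma~3]{RS15} for a proof of the case of strong connectivity. Avery \cite{Ave91} and Pirzada and Samee \cite{PS06} give such criteria for irreducibility of oriented graphs and multigraphs. Our contribution is the short route through ancestor counts, on which the sorted order is needed only for speed.

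\section{Preliminaries}

\mypar{Notation and Terminology} Let $G=(V,E)$ be a digraph on $n$ nodes with no loops or repeated edges. Two distinct nodes $u,v$ are \emph{adjacent} if $(u,v)$ or $(v,u)$ is an edge, and form a \emph{non-edge} otherwise. The pair is \emph{bidirected} if both edges are present. The \emph{imbalance} of a node is $b(v):=\dout(v)-\din(v)$, and $b(S):=\sum_{v\in S}b(v)$ for $S\subseteq V$. We write $A(v)$ for the set of \emph{ancestors} of $v$, that is, the nodes with a directed path to $v$, including $v$ itself. Thus $u$ and $v$ lie in the same SCC exactly when $A(u)=A(v)$. The \emph{SCC-graph} is obtained by contracting each SCC to a node.

\mypar{The Graph Streaming Model} The algorithm knows $V$ and receives each edge once, in an arbitrary order. Our space bounds are in bits and include the post-processing. Time is counted in operations on $O(\log n)$-bit words.

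\section{Streaming Algorithms for SCC Decomposition}

\subsection{Digraphs with No Non-Edges}

\begin{theorem}[\cite{GK24}]\label{thm:main}
Let $G$ be an $n$-node digraph with no non-edge. A deterministic algorithm using one pass and $O(n\log n)$ bits can list the SCCs of $G$ as $\langle V_1,\ldots,V_\ell\rangle$ so that, whenever $i<j$, every edge between $V_i$ and $V_j$ goes from $V_i$ to $V_j$.
\end{theorem}

\begin{algorithm}[!ht]
\caption{Ordered SCC decomposition by counting ancestors}\label{alg:main}
\begin{algorithmic}[1]
\Statex \underline{\textbf{Initialize}:}
\State $b(v)\gets 0$ for each $v\in V$
\Statex \underline{\textbf{Process} (edge $(u,v)$):}
\State $b(u)\gets b(u)+1$; \ $b(v)\gets b(v)-1$
\Statex \underline{\textbf{Post-processing}:}
\State $r(v)\gets\min\{\,|S| : v\in S\subseteq V,\ b(S)=|S|(n-|S|)\,\}$ for each $v\in V$
\State Output the classes of nodes with equal $r$, in increasing order of $r$
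\end{algorithmic}
\end{algorithm}

The analysis of Algorithm~\ref{alg:main} needs one definition and one lemma, both valid in any digraph.

\begin{definition}[Closed set]
A set $S\subseteq V$ is \emph{closed} if no edge enters it from $V\setminus S$.
\end{definition}

\begin{lemma}[Cut count]\label{lem:cut}
Let $c(S)$ be the number of adjacent pairs $u,v$ with $u\in S$ and $v\notin S$. Then $b(S)\le c(S)$, with equality if and only if $S$ is closed.
\end{lemma}

\begin{proof}
An edge with both or neither of its ends in $S$ adds $0$ to $b(S)$. An adjacent pair $u\in S$, $v\notin S$ adds $1$ if $(v,u)$ is not an edge, and adds $0$ or $-1$ if it is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $G$ has no non-edge, $c(S)=|S|(n-|S|)$. So by Lemma~\ref{lem:cut}, $r(v)$ is the least size of a closed set containing $v$. The set $A(v)$ is closed, and it lies inside every closed set containing $v$, since no path enters a closed set. Hence
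\[
r(v)=|A(v)|.
\]
For an edge $(u,v)$ we have $A(u)\subseteq A(v)$. Therefore $r(u)\le r(v)$, with equality exactly when $A(u)=A(v)$, that is, when $u$ and $v$ share an SCC. Every two nodes are joined by an edge, so the output classes are the SCCs, and every edge between two classes goes forward.

The values $b(v)$ and $r(v)$ take $O(n\log n)$ bits in total, and trying the sets $S$ one at a time takes $O(n)$ more.
\end{proof}

This completes the proof. We next speed up the post-processing.

\begin{proposition}\label{prop:fast}
Order the nodes so that $b(v_1)\ge\cdots\ge b(v_n)$, breaking ties arbitrarily. Algorithm~\ref{alg:main} outputs the blocks obtained by cutting this list after each position $m$ with
\begin{equation}\label{eq:prefix}
b(v_1)+\cdots+b(v_m)=m(n-m).
\end{equation}
Hence it can be run in $O(n\log n)$ bits, with $O(1)$ time per edge and $O(n)$ time after the stream.
\end{proposition}

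\begin{proof}
Let $S$ be closed, $u\in S$, and $v\notin S$. Exchange $u$ for $v$ to get a set $S'$ of the same size. Since $(v,u)$ is not an edge, $(u,v)$ is one, and it enters $S'$. Lemma~\ref{lem:cut} gives $b(S')<|S|(n-|S|)=b(S)$, that is, $b(v)<b(u)$. So every closed set is a prefix of the list, and $r(v_i)$ is the least $m\ge i$ satisfying \eqref{eq:prefix}. The imbalances are integers between $-n$ and $n$, so a counting sort and one scan suffice.
\end{proof}

A node $s$ reaches a node $t$ exactly when $r(s)\le r(t)$, and $G$ is strongly connected exactly when $r$ is constant. This gives the following.

\begin{corollary}[\cite{GK24}]
On digraphs with no non-edge, and in particular on tournaments, reachability and strong connectivity can be decided deterministically in one pass and $O(n\log n)$ bits.
\end{corollary}

\subsection{Generalization to Digraphs Close to Tournaments}

A digraph is \emph{$k$-close to a tournament} if at most $k$ of its pairs are non-edges or bidirected. We assume that $k$ is given. The only additional ingredient is standard sparse recovery (see, e.g., \cite{DV13}), which we spell out.

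\begin{theorem}[\cite{GK24}]\label{thm:close}
The SCC-graph of an $n$-node digraph that is $k$-close to a tournament can be found deterministically in one pass and $O((n+k)\log n)$ bits.
\end{theorem}

\begin{proof}
Assume $n\ge2$. Number the pairs of nodes $1,\ldots,\binom n2$, and let $x_j$ be $1$ minus the number of edges seen on pair $j$. Fix a prime $p$ with $n^2<p<2n^2$. Besides $b$, maintain the sums $\sum_j x_j\,j^{\,i} \bmod p$ for $0\le i<2k$. The final vector $x$ has entries in $\{-1,0,1\}$, at most $k$ of them non-zero. Two distinct such vectors differ modulo $p$ in at least one and at most $2k$ places, so their sums differ, by the invertibility of Vandermonde matrices. Exhaustive search thus recovers $x$, and with it the non-edges $\{j:x_j=1\}$.

We can now evaluate $c(S)$ for any $S$. As before, Lemma~\ref{lem:cut} identifies $A(v)$ as the smallest set $S\ni v$ with $b(S)=c(S)$. Recomputing these sets whenever needed, group the nodes by $A(v)$ to get the SCCs, and list them as $V_1,\ldots,V_\ell$ in non-decreasing order of $|A(v)|$. An edge $(u,v)$ between different SCCs has $A(u)\subsetneq A(v)$, so it goes forward. Hence the SCC-graph has an edge from $V_i$ to $V_j$ exactly when $i<j$ and some node of $V_i$ is adjacent to some node of $V_j$. The list and the non-edges therefore specify the SCC-graph. Throughout, we hold only $O(n+k)$ numbers of $O(\log n)$ bits each.
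\end{proof}

\end{document}
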